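\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\overline{C}}

\begin{document}

\title[Short 3-cycles of dihedral and octahedral quandles]{Short 3-cycles of \\ the dihedral and the octahedral quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of Inoue's theorems that certain 3-cocycles of the 7-dihedral and the octahedral quandles have length eight.
Both lower bounds follow from one statement: in a suitable chain complex, every 3-cycle with at most seven terms is a boundary.
\end{abstract}

\maketitle

\section{Introduction}
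\label{sec:introduction}

Quandle homology is the main source of lower bounds for the triple point number of a surface knot, that is, the least number of triple points in a diagram of a closed surface in $\mathbb{R}^{4}$.
A colored diagram gives a 3-cycle with at most one term for each triple point.
One therefore asks how many terms a 3-cycle must have if a given 3-cocycle does not vanish on it.
The answer is called the length of the cocycle.

This method goes back to Satoh and Shima, who used the 3-dihedral quandle to show that the 2-twist-spun trefoil needs four triple points \cite{SS2004}, and the tetrahedral quandle to show that the 3-twist-spun trefoil needs six \cite{SS2005}.
For the Mochizuki 3-cocycle of the 5-dihedral quandle, Hatakenaka \cite{Hat2004} obtained the lower bound six, and Satoh \cite{Sat2016} found the exact length, eight.
Inoue \cite{Ino2025} extended Satoh's method and proved the next two theorems.
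The cocycles are recalled in Section \ref{sec:preliminaries}.

\begin{theorem}
\label{thm:R7}
The Mochizuki 3-cocycle $\zeta$ of the 7-dihedral quandle has length eight.
\end{theorem}

\begin{theorem}
\label{thm:O6}
The 3-cocycle $\eta$ of the octahedral quandle has length eight.
\end{theorem}

He drew the following consequence from them.

\begin{corollary}
\label{cor:knots}
The triple point number is eight both for the 2-twist-spun $5_{2}$-knot and for the 4-twist-spun trefoil.
\end{corollary}

The proof of Theorem \ref{thm:R7} in \cite{Ino2025} adapts the case analysis of \cite{Sat2016}.
That of Theorem \ref{thm:O6} is a much longer case analysis, which relies on a classification of configurations of up to five terms and on tables made by computer.
Here we prove both theorems by hand, without using any result of these papers.

The simplification has three sources.
First, the length is a maximum over all coefficient sets, so we may choose the set.
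For the octahedral quandle we use the binary octahedral group, which separates many terms that the set used in \cite{Ino2025} does not.
Second, we let commuting colors anticommute in the chain complex.
This removes all the short cycles on which $\eta$ vanishes for accidental reasons.
Third, we subtract a boundary from a minimal counterexample to raise its lowest degree.
As a result, only configurations of at most three terms have to be classified.
The dihedral part of the argument works for every prime $p \geq 7$.

Several ingredients are borrowed.
The splitting $\partial = f + g$, the degree, the reverse, and the list of $f$-cycles with at most three terms are due to Satoh \cite{Sat2016}, and were extended to arbitrary quandles by Inoue \cite{Ino2025}.
The boundaries that we subtract appear in both papers as outcomes of the case analysis.
The two cycles with eight terms in Section \ref{sec:upper} are Inoue's.

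Section \ref{sec:preliminaries} fixes the definitions.
In Section \ref{sec:tools} we construct our chain complex and state the key result, Theorem \ref{thm:key}.
Section \ref{sec:enumeration} lists the short $f$-cycles, and Section \ref{sec:reduction} shows that a minimal counterexample has one of three shapes.
These shapes are excluded for dihedral quandles in Section \ref{sec:dihedral} and for the octahedral quandle in Section \ref{sec:octahedral}.
Section \ref{sec:upper} gives the upper bounds and completes the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

We follow the conventions of \cite{Ino2025, Sat2016}; see \cite{Kam2017} for background.
A \emph{quandle} is a non-empty set $X$ with an operation $(a, b) \mapsto a^{b}$ such that $a^{a} = a$, every map $x \mapsto x^{b}$ is bijective, and $(a^{b})^{c} = (a^{c})^{b^{c}}$.
Its \emph{associated group} $G(X)$ is generated by $X$ subject to the relations $a \cdot b = b \cdot a^{b}$.
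An \emph{$X$-set} is a set $S$ with a right action $(s, h) \mapsto s^{h}$ of $G(X)$.
We write $s^{ab}$ for $(s^{a})^{b}$.

The group $C^{Q}_{m}(X)_{S}$ is generated by the symbols $(s; a_{1}, \dots, a_{m})$ with $s \in S$ and $a_{i} \in X$, where a symbol is zero if $a_{i} = a_{i+1}$ for some $i$.
We call $(a_{1}, \dots, a_{m})$ the \emph{word} of the symbol, and the $a_{i}$ its \emph{letters}.
The boundary map is $\partial = f + g$, where
\begin{align*}
 f(s; a_{1}, \dots, a_{m}) & = \sum_{i} (-1)^{i} (s; a_{1}, \dots, a_{i-1}, a_{i+1}, \dots, a_{m}), \\
 g(s; a_{1}, \dots, a_{m}) & = \sum_{i} (-1)^{i+1} (s^{a_{i}}; a_{1}^{a_{i}}, \dots, a_{i-1}^{a_{i}}, a_{i+1}, \dots, a_{m}).
\end{align*}
A \emph{term} is a non-zero symbol with a sign.
The \emph{length} $l(\gamma)$ of a chain $\gamma$ is the least number of terms with sum $\gamma$.
The terms of such a shortest sum, counted with multiplicity, are the \emph{terms of $\gamma$}.

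Forgetting $s$ gives a chain map $\pi$ to the ordinary quandle complex $C^{Q}_{\ast}(X)$.
For a 3-cocycle $\theta$ of $X$, let $l(\theta, S)$ be the least length of a cycle $\gamma \in C^{Q}_{3}(X)_{S}$ with $\theta(\pi(\gamma)) \neq 0$, or $0$ if there is none.
The \emph{length} $l(\theta)$ of $\theta$ is the supremum of $l(\theta, S)$ over all $X$-sets $S$.

For an odd prime $p$, the \emph{dihedral quandle} $R_{p}$ is $\Z / p \Z$ with $a^{b} = 2b - a$.
The \emph{Mochizuki 3-cocycle} \cite{AS2005, Moc2003} of $R_{7}$ is
\[
 \zeta(a, b, c) = (a - b) \, \frac{b^{7} + (2c - b)^{7} - 2 c^{7}}{7} \in \Z / 7 \Z .
\]

The \emph{octahedral quandle} $O_{6}$ consists of the unit vectors $\pm \mathbf{i}, \pm \mathbf{j}, \pm \mathbf{k}$, and $a^{b}$ is obtained from $a$ by a quarter turn about $b$.
Thus $a^{b} = a$ if $b = \pm a$, and $a^{b} = a \times b$ if $a \perp b$.
The labels $0, 1, 2, 3, 4, 5$ of \cite{Ino2025} correspond to $\mathbf{k}, \mathbf{j}, \mathbf{i}, - \mathbf{k}, - \mathbf{j}, - \mathbf{i}$.
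Let $H$ be the group of order four generated by $x \mapsto x^{0}$, which is the permutation $(1\,2\,4\,5)$.
Inoue's 3-cocycle $\eta : C^{Q}_{3}(O_{6}) \to \Z / 3 \Z$ is $H$-invariant.
It takes the value $1$ on the orbits of
\[
 (0,1,2), \ (0,3,1), \ (1,2,0), \ (1,4,2), \ (3,1,5),
\]
the value $2$ on the orbits of
\begin{gather*}
 (0,1,5), \ (1,0,1), \ (1,0,5), \ (1,2,1), \ (1,3,1), \ (1,3,2), \\
 (1,4,5), \ (1,5,1), \ (3,0,1), \ (3,1,0), \ (3,1,2),
\end{gather*}
and the value $0$ elsewhere.

\section{Tools}
\label{sec:tools}

From here to the end of Section \ref{sec:octahedral}, $X$ is either $R_{p}$ for a prime $p \geq 7$, or $O_{6}$.
We use the standard embeddings $a \mapsto q_{a}$ of $X$ into a group $\Gamma$, which satisfy $q_{a^{b}} = q_{b}^{-1} q_{a} q_{b}$.
\begin{itemize}
\item
For $R_{p}$, $q_{a}$ is the reflection $x \mapsto 2a - x$ of $\Z / p \Z$, and $\Gamma$ is the dihedral group.
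\item
For $O_{6}$, $q_{a}$ is the quaternion $(1 + a) / \sqrt{2}$, and $\Gamma$ is the binary octahedral group, which these quaternions generate.
\end{itemize}
In both cases $q_{a}^{-1} = q_{a'}$ for some $a' \in X$, namely $a' = a$ and $a' = -a$ respectively.
Two letters $a$ and $b$ \emph{commute} if $a^{b} = a$.
Distinct letters commute only if they are antipodal in $O_{6}$.

Our $X$-set is $S = \Z \times \Gamma$, with $(n, w)^{a} = (n + 1, w q_{a})$.
Note that $s^{a} = s^{b}$ implies $a = b$.
For a term $\pm (s; a_{1}, \dots, a_{m})$ with $s = (n, w)$, we call $n$ its \emph{degree}, $s$ its \emph{source}, $s^{a_{1} \cdots a_{m}}$ its \emph{target}, and $q_{a_{1}} \cdots q_{a_{m}}$ its \emph{product}.
The map $f$ preserves sources and degrees.
The map $g$ preserves targets and raises degrees by one.
A symbol is determined by its word together with either its source or its target, so we write only the words when one of these is fixed.
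We let $\gamma_{s}$ be the part of $\gamma$ with source $s$.
We say that a source or a target \emph{carries} the terms of $\gamma$ which have it.

Let $K_{m} \subset C^{Q}_{m}(X)_{S}$ be generated by the sums
\[
 (s; \dots, a, b, \dots) + (s; \dots, b, a, \dots),
\]
where $a$ and $b$ are distinct commuting letters and the other letters agree.
When $f$ or $g$ is applied to such a sum, the symbols obtained by deleting $a$ or $b$ cancel, and the others pair up into sums of the same kind.
Hence $f$ and $g$ act on
\[
 \Cb_{m} = C^{Q}_{m}(X)_{S} / K_{m}.
\]
For $R_{p}$ we have $K_{m} = 0$.
For $O_{6}$ and $m = 2, 3$, the relations imposed are
\begin{gather*}
 (a, -a) = - (-a, a), \qquad (a, -a, a) = 0, \\
 (a, -a, c) = - (-a, a, c), \qquad (c, a, -a) = - (c, -a, a) \qquad (c \perp a).
\end{gather*}
So $\Cb_{2}$ and $\Cb_{3}$ are free abelian, and their non-zero symbols form a basis up to sign.
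Terms, lengths, sources and targets make sense in them as before.

\begin{theorem}
\label{thm:key}
Every cycle in $\Cb_{3}$ of length at most seven is a boundary.
\end{theorem}

Until the end of Section \ref{sec:octahedral}, all chains are taken in $\Cb_{\ast}$.

Put $(n, w)^{\ast} = (-n, w)$.
The \emph{reverse} of a symbol with target $t$ is
\[
 (s; a_{1}, \dots, a_{m})^{\ast} = (t^{\ast}; b_{1}', \dots, b_{m}'), \qquad b_{i} = a_{i}^{a_{i+1} \cdots a_{m}}.
\]

\begin{lemma}[cf.\ Lemma 4.1 of \cite{Sat2016}]
\label{lem:reverse}
The reverse extends to a linear involution of $\Cb_{m}$.
It takes a term with source $s$ and target $t$ to a term with source $t^{\ast}$ and target $s^{\ast}$, and
\[
 (g \gamma)^{\ast} = - f(\gamma^{\ast}), \qquad (f \gamma)^{\ast} = - g(\gamma^{\ast}).
\]
In particular, it preserves lengths, cycles and boundaries.
\end{lemma}

\begin{proof}
We have $a_{i} = a_{i+1}$ if and only if $b_{i} = b_{i+1}$.
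Transposing commuting letters $a_{i}$ and $a_{i+1}$ keeps $t$ and transposes the commuting letters $b_{i}$ and $b_{i+1}$.
So the reverse is well defined.
The identities $q_{a_{i}} \cdots q_{a_{m}} = q_{b_{m}} \cdots q_{b_{i}}$ show that the reversed symbol has target $s^{\ast}$, and that reversing it restores the letters $a_{i}$.
The $i$-th symbol in the formula for $g$ has target $t$, and its sequence of $b$'s is $(b_{1}, \dots, b_{m})$ with $b_{i}$ deleted.
This proves the first formula, and the second follows by reversing.
\end{proof}

A term $\pm (s; a, b, c)$ of $\Cb_{3}$ is a \emph{bigon} if $a = c$, and a \emph{triangle} otherwise.
It is a \emph{cobigon} if its reverse is a bigon, that is, if $a^{b} = c$.
The two letters of a bigon do not commute, since the bigon is non-zero.
Hence \emph{a bigon is never a cobigon}.
A \emph{lens} is a chain
\[
 (s; a, b, a) - (s; b, a, b)
\]
with $a$ and $b$ non-commuting, and we call $(s; a, b, a)$ and $(s; b, a, b)$ \emph{partners}.
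A \emph{colens} is the reverse of a lens.
Finally, for non-commuting $a$ and $b$, put
\[
 T(a, b) = (a, b) + (b, a^{b}) + (a^{b}, a).
\]
No two of the letters $a$, $b$, $a^{b}$ commute.
Direct computation gives
\begin{equation}
 g \bigl( (s; a, b, a) - (s; b, a, b) \bigr) = (s^{a}; T(b, a)) - (s^{b}; T(a, b)). \label{eq:lens}
\end{equation}

\section{Enumeration of short $f$-cycles}
\label{sec:enumeration}

An \emph{$f$-cycle} is a chain in $\Cb_{3}$ killed by $f$, and a \emph{$g$-cycle} is one killed by $g$.
The part of an $f$-cycle with a given source is an $f$-cycle, and the part of a $g$-cycle with a given target is a $g$-cycle.
In the two lemmas of this section, all terms have the same source.

Put $\langle x, y \rangle = (x, y) + (y, x)$.
This is zero if $x$ and $y$ commute, and the non-zero elements $\langle x, y \rangle = \langle y, x \rangle$ are linearly independent.
We have
\begin{equation}
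 f(x, y, x) = f \bigl( (x, y, z) + (y, x, z) \bigr) = f \bigl( (z, x, y) + (z, y, x) \bigr) = - \langle x, y \rangle. \label{eq:swap}
\end{equation}
Sending $(x_{1}, \dots, x_{m})$ to the oriented simplex $x_{1} \wedge \dots \wedge x_{m}$ kills bigons, and turns $-f$ into the simplicial boundary map on the vertex set $X$.
A non-zero simplicial 2-cycle involves at least four simplices, because each edge of one of its simplices must lie in another.

\begin{lemma}[cf.\ Lemmas 5.1, 5.2 and 5.4 of \cite{Sat2016}]
\label{lem:short}
Up to sign, a non-zero $f$-cycle of length at most three is one of
\begin{align*}
 f(a, b, a, b) & = (a, b, a) - (b, a, b), \\
 f(c, a, b, a) & = - (a, b, a) + (c, a, b) + (c, b, a), \\
 f(a, b, a, c) & = (a, b, a) - (a, b, c) - (b, a, c),
\end{align*}
where $a$ and $b$ do not commute and $c \neq a, b$.
\end{lemma}

\begin{proof}
The image of the $f$-cycle is a simplicial 2-cycle with at most three simplices, so it is zero.
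Thus there are either no triangles, or two triangles whose simplices cancel.
In the first case, \eqref{eq:swap} shows that we have a lens.

In the second case, pass from one word to the other by adjacent transpositions, swapping each pair of letters at most once.
By \eqref{eq:swap}, $f$ maps the sum of the two triangles to a sum of elements $\pm \langle x, y \rangle$, one for each swapped pair.
At most one bigon is available to cancel them, so at most one swapped pair is non-commuting.
Swapping commuting letters changes a symbol only by a sign.
The two triangles do not cancel, so exactly one swapped pair $\{ a, b \}$ is non-commuting, and we may write the triangles so that they differ by this swap alone.
The third term is then a bigon with letters $a$ and $b$.
\end{proof}

We often use the following consequences of Lemmas \ref{lem:short} and \ref{lem:reverse} without comment.
In an $f$-cycle, every source which occurs carries at least two terms, and if it carries exactly two, they form a lens.
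In a $g$-cycle, every target which occurs carries at least two terms, and if it carries exactly two, they form a colens.
So in a $g$-cycle, \emph{the target of a term which is not a cobigon carries at least three terms}.

\begin{lemma}
\label{lem:fill}
Suppose that $a$ and $b$ do not commute and that $f \rho = - T(b, a)$.
Then $l(\rho) \geq 2$.
If $l(\rho) = 2$, then $\rho$ is $(x, y, z) + (x, z, x)$ or $(x, y, z) + (z, x, z)$ for a cyclic permutation $(x, y, z)$ of $(b, a, b^{a})$.
\end{lemma}

\begin{proof}
Let $l(\rho) \leq 2$.
The image of $\rho$ differs from $b \wedge a \wedge b^{a}$ by a simplicial 2-cycle with at most three simplices, so the two are equal.
Hence $\rho$ has exactly one triangle, which is $(x, y, z)$ or $- (z, y, x)$ for a cyclic permutation as above.
Now
\[
 f(x, y, z) = \langle x, z \rangle - T(b, a), \qquad - f(z, y, x) = \langle x, y \rangle + \langle y, z \rangle - T(b, a).
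\]
The first triangle requires one bigon, and the second would require two.
\end{proof}

\section{Reduction to three shapes}
\label{sec:reduction}

\begin{proposition}
\label{prop:list}
If Theorem \ref{thm:key} fails for $X$, then there is a non-zero cycle $\gamma$ with $l(\gamma) \leq 7$ which has one of the following shapes.
Here $s \in S$, and $a$ and $b$ are non-commuting letters.
\begin{itemize}
\item[(A)]
All terms of $\gamma$ have the same degree.
\item[(B)]
$\gamma = f(s; a, b, a, b) + \gamma_{s^{a}} + \gamma_{s^{b}}$.
With $c = b^{a}$, the chain $\gamma_{s^{a}}$ is $(b, a, c) + (b, c, b)$ or $(b, a, c) + (c, b, c)$.
Moreover, $l(\gamma_{s^{b}}) \leq 3$, $f \gamma_{s^{b}} = T(a, b)$, and $\gamma_{s^{a}} + \gamma_{s^{b}}$ is a $g$-cycle.
\item[(C)]
$\gamma = f \beta + \gamma_{s^{a}} + \gamma_{s^{b}} + \gamma_{s^{c}}$, where $\beta = (s; c, a, b, a)$ with $c^{b} = a$, or $\beta = (s; a, b, a, c)$ with $c = a^{b}$.
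Up to sign, $\gamma_{s^{b}}$ and $\gamma_{s^{c}}$ are the partners of the bigons $(g \beta)_{s^{b}}$ and $(g \beta)_{s^{c}}$.
The chain $\gamma_{s^{a}} - (g \beta)_{s^{a}}$ is an $f$-cycle of length four, in which both terms of $(g \beta)_{s^{a}}$ survive.
All terms of $\gamma - f \beta$ have the same target.
\end{itemize}
\end{proposition}

\begin{proof}
Among the cycles of length at most seven which are not boundaries, choose $\gamma$ so that the difference between its highest and lowest degrees is as small as possible.
If the difference is zero, we have (A).
Assume that it is positive.

The part $\delta$ of $\gamma$ of lowest degree $n$ is an $f$-cycle, and the part of highest degree is a $g$-cycle.
One of them has at most three terms, and after reversing we may assume that $l(\delta) \leq 3$.
Then $\delta$ has a single source $s$.
After changing the sign of $\gamma$ if necessary, $\delta = f \beta$ for one of the three symbols $\beta$ in Lemma \ref{lem:short}.
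The cycle
\[
 \gamma' = \gamma - \partial \beta = (\gamma - \delta) - g \beta
\]
is not a boundary, and its range of degrees is smaller.
Therefore $l(\gamma') \geq 8$.
Since $l(\delta) \geq 2$ and $l(g \beta) \leq 4$, \emph{no term of $g \beta$ is a term of $\gamma$}.
This holds for every symbol $\beta$, with either sign, such that $f \beta = \delta$.

\emph{Case 1: $\delta = (s; a, b, a) - (s; b, a, b)$.}
By \eqref{eq:lens}, $f \gamma_{s^{a}} = - T(b, a)$ and $f \gamma_{s^{b}} = T(a, b)$.
By Lemma \ref{lem:fill}, each of $s^{a}$ and $s^{b}$ carries at least two terms.
So $\gamma$ has at most one further term.
Such a term would be an $f$-cycle if its degree were $n + 1$, and a $g$-cycle if its degree were higher.
Hence there is none.

Replacing $(\gamma, a, b)$ with $(- \gamma, b, a)$ if necessary, we have $l(\gamma_{s^{a}}) = 2$ and $l(\gamma_{s^{b}}) \leq 3$.
Put $c = b^{a}$.
By Lemma \ref{lem:fill}, $\gamma_{s^{a}}$ contains one of $(b, a, c)$, $(a, c, b)$ and $(c, b, a)$.
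The second is a term of $g \beta$ for $\beta = (s; a, b, a, b)$, and the third is a term of $g \beta$ for $\beta = - (s; b, a, b, a)$.
Both choices satisfy $f \beta = \delta$.
So $\gamma_{s^{a}}$ contains $(b, a, c)$, and we have (B).

\emph{Case 2: $l(\delta) = 3$.}
The chain $g \beta$ is one of
\begin{align*}
 g(s; c, a, b, a) & = - (s^{a}; c^{a}, b, a) - (s^{a}; c^{a}, a, b^{a}) + (s^{b}; c^{b}, a^{b}, a) + (s^{c}; a, b, a), \\
 g(s; a, b, a, c) & = (s^{a}; b, a, c) + (s^{a}; a, b^{a}, c) - (s^{b}; a^{b}, a, c) - (s^{c}; a^{c}, b^{c}, a^{c}).
\end{align*}
Since $l(\gamma') \geq 8$, all four terms are non-zero, and they survive in $\gamma'$.
The part of $\gamma'$ of degree $n + 1$ is an $f$-cycle.
The two terms of $g \beta$ with source $s^{a}$ are triangles with different sets of letters, so $l(\gamma'_{s^{a}}) \geq 4$ by Lemma \ref{lem:short}.
Also $l(\gamma'_{s^{b}}) \geq 2$ and $l(\gamma'_{s^{c}}) \geq 2$.
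As $l(\gamma') \leq 7 - 3 + 4 = 8$, these are equalities and $\gamma'$ has no other terms.

Thus $\gamma'_{s^{b}}$ and $\gamma'_{s^{c}}$ are lenses.
In particular $(g \beta)_{s^{b}}$ is a bigon, which means $c^{b} = a$ or $c = a^{b}$ respectively.
Finally, $\gamma - \delta$ is a $g$-cycle of length four which contains a bigon.
The target of this bigon carries at least three terms, hence all four.
So we have (C).
\end{proof}

In shape (A), $\gamma$ is both an $f$-cycle and a $g$-cycle, and $\gamma^{\ast}$ has shape (A) too.

\begin{lemma}
\label{lem:three}
Suppose that $\gamma$ has shape {\upshape (A)} and that a source carries exactly three terms.
Then the bigon among them has the same target as one of the two triangles.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:short}.
The two triangles have different targets, since $q_{a} q_{b} \neq q_{b} q_{a}$.
If both were cobigons, we would have $c^{a} = b$ and $c^{b} = a$, or else $a^{b} = c = b^{a}$.
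Either condition gives $3(a - b) = 0$ in $R_{p}$, and $a \times b = b \times a$ in $O_{6}$, which is impossible.
So at most one of the three terms is a cobigon.
If the three targets were distinct, they would carry at least $3 + 3 + 2 = 8$ terms.
\end{proof}

\section{A lower bound for the dihedral quandles}
\label{sec:dihedral}

In this section $X = R_{p}$ with $p \geq 7$.
The product of $(x, y, z)$ is $q_{x - y + z}$.
The target of $(s^{e}; x, y, z)$ is determined by $s$ and the number $z - y + x - e$, and different numbers give different targets.
An affine change of the coordinate on $\Z / p \Z$ allows us to take two given distinct letters to be $a = 0$ and $b = 1$.

\begin{proposition}
\label{prop:R_BC}
Shapes {\upshape (B)} and {\upshape (C)} do not occur for $R_{p}$.
\end{proposition}

\begin{proof}
Let $a = 0$ and $b = 1$.
In (B) we have $c = -1$.
The number $z - y + x - e$ is $0$ for $(s^{a}; 1, 0, -1)$ and $\pm 3$ for the bigon in $\gamma_{s^{a}}$, so their targets differ.
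The $g$-cycle $\gamma_{s^{a}} + \gamma_{s^{b}}$ has at most five terms, and the target of the bigon carries at least three.
Hence $(s^{a}; 1, 0, -1)$ belongs to a colens in this $g$-cycle.
A term lies in at most one colens, and
\[
 (s^{a}; 1, 0, -1) - (s^{e}; -4, -3, -2), \qquad e = -3,
\]
is one: both symbols have the same target, and $g$ maps both to $(0, -1) + (-3, -2)$.
But $e \neq a, b$, a contradiction.

In (C) we have $c = 2$.
Up to sign, $\gamma_{s^{c}}$ and $\gamma_{s^{b}}$ are $(s^{c}; 1, 0, 1)$ and $(s^{b}; 2, 0, 2)$, or $(s^{c}; 3, 4, 3)$ and $(s^{b}; 0, 2, 0)$.
Their numbers are $0$ and $\pm 3$, so their targets differ, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:R_A}
Shape {\upshape (A)} does not occur for $R_{p}$.
\end{proposition}

\begin{proof}
Suppose first that some source carries exactly three terms.
Let $a = 0$ and $b = 1$ in Lemma \ref{lem:short}.
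The bigon has product $q_{-1}$, and the triangles have products $q_{c + 1}$ and $q_{c - 1}$.
Since $c \neq 0$, Lemma \ref{lem:three} gives $c = -2$.
Up to sign, the three terms are
\[
 (0, 1, 0) - (-2, 0, 1) - (-2, 1, 0) \quad \text{or} \quad (0, 1, 0) - (1, 0, -2) - (0, 1, -2).
\]
None of them is a cobigon.
The first two have the same target and opposite signs.
By the reverse of Lemma \ref{lem:short}, in a $g$-cycle of length three the two terms which are not cobigons have the same sign.
So this target carries at least four terms, and the target of the last term carries exactly three.

Call a term \emph{special} if its source and its target each carry exactly three terms.
We have shown that a special term exists, and that every special term $\pm (x, y, z)$ has ratio
\[
 r = \frac{y - x}{z - y} \in \{ -3, \, -1/3 \}.
\]
Its reverse is special in $\gamma^{\ast}$.
The reverse has word $(x - 2y + 2z, \, 2z - y, \, z)$, whose ratio is $-r$.
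But $\{ -3, -1/3 \}$ and $\{ 3, 1/3 \}$ are disjoint for $p \geq 7$.
Hence no source carries exactly three terms, and by reversing, no target does.

The two bigons of a lens have different targets, because $2a - b \neq 2b - a$.
Each of these targets would now carry at least four terms.
So no source carries a lens, and by reversing, no target carries a colens.
Therefore $\gamma$ has a single source and a single target.
After translating the letters, we may write
\[
 \gamma = \sum_{u, v \neq 0} \varphi(u, v) \, (u, u + v, v).
\]
Put $\varphi(u, v) = 0$ if $uv = 0$.
The coefficients of $(x, z)$ in $f \gamma = 0$ and of $(x + z, z)$ in $g \gamma = 0$ give
\begin{align}
 \varphi(x, z) & = \varphi(x - z, z) + \varphi(x, z - x) && (x \neq z), \label{eq:Rf} \\
 \varphi(x, z) & = \varphi(x - z, z) - \varphi(x - z, x) && (x \neq 0). \label{eq:Rg}
\end{align}
Subtracting them, we get $\varphi(x, -u) = - \varphi(u, x)$ for $u, x \neq 0$.
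The rotation $(u, x) \mapsto (x, -u)$ has orbits of size four, and $l(\gamma) \leq 7$.
So $\varphi$ takes the value $1$ at exactly two points $(x, z)$ and $(-x, -z)$, and is nowhere else positive.
By \eqref{eq:Rg} we have $x \neq z$.
Then \eqref{eq:Rf} shows that $(x - z, z)$ or $(x, z - x)$ is one of these two points.
This is impossible, since $x, z \neq 0$.
\end{proof}

\section{A lower bound for the octahedral quandle}
\label{sec:octahedral}

In this section $X = O_{6}$.
For $a \perp b$, the chain $T(a, b)$ depends only on the face $F$ of the octahedron with vertices $a$, $b$, $a \times b$, and we also write it as $T_{F}$.
Every word $(a, b)$ with $a \perp b$ occurs in exactly one of the eight chains $T_{F}$.

We first sort the terms by their products.
The non-zero words are listed below, where $a \perp b$ and $d = a \times b$.
The products follow from $q_{-a} = q_{a}^{-1}$, $q_{a}^{2} = a$ and $q_{a} q_{b} = q_{b} q_{d}$.
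\[
 \begin{array}{c|cccccc}
  \text{word} & (a, b, a) & (a, b, d) & (a, -a, b) & (a, b, -b) & (a, b, -a) & (a, b, -d) \\ \hline
  \text{product} & \frac{a + b}{\sqrt{2}} & \frac{a + d}{\sqrt{2}} & q_{b} & q_{a} & q_{d} & q_{b}
 \end{array}
\]
In particular $q_{a} q_{b} q_{a} = q_{b} q_{a} q_{b}$, so \emph{partners have the same target}.

The words with product $(a + c) / \sqrt{2}$ are the bigons $(a, c, a)$, $(c, a, c)$ and the cobigons $(a, e, c)$, $(c, -e, a)$, where $e = c \times a$.
The difference of the two cobigons is a colens, and every colens has this form.
We have
\begin{equation}
 f(a, e, c) = \langle a, c \rangle - T(a, e), \qquad f(c, -e, a) = \langle a, c \rangle - T(c, -e). \label{eq:cobigon}
\end{equation}

Next fix $x \in O_{6}$.
Number the four letters perpendicular to $x$ as $a_{i}$ ($i \in \Z / 4 \Z$), so that $a_{i+1} = x \times a_{i}$.
The faces containing $x$ give the chains
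\[
 T_{i} = (a_{i}, a_{i+1}) + (a_{i+1}, x) + (x, a_{i}).
\]
An \emph{$x$-chain} is a chain whose terms have a common source and product $q_{x}$.
By the table, it has the form
\begin{align*}
 \rho = {} & \sum_{i = 0, 1} \bigl( A_{i} \, (a_{i}, a_{i+2}, x) + B_{i} \, (x, a_{i}, a_{i+2}) \bigr) \\
 & + \sum_{i \in \Z / 4 \Z} \bigl( U_{i} \, (a_{i}, a_{i+1}, a_{i+2}) + V_{i} \, (a_{i}, x, a_{i+1}) \bigr).
\end{align*}
In accordance with the relations in $\Cb_{3}$, we put $A_{i+2} = - A_{i}$ and $B_{i+2} = - B_{i}$.
Write $|U| = \sum_{i \in \Z / 4 \Z} |U_{i}|$, and similarly for $A$, $B$ and $V$.
Then $l(\rho) = \frac{1}{2} |A| + \frac{1}{2} |B| + |U| + |V|$.

\begin{lemma}
\label{lem:xchain}
Let $\rho$ be an $x$-chain.
The letter $-x$ occurs neither in $f \rho$ nor in $g \rho$.
Suppose that $f \rho = \sum \tau_{i} T_{i}$, and let $\sigma_{i}$ be the coefficient of $(a_{i+1}, x)$ in $g \rho$.
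Then the following hold.
\begin{itemize}
\item[(i)]
$\tau_{i} + \tau_{i+2} = - V_{i+1} - V_{i+3}$ and $\sigma_{i} + \sigma_{i+2} = U_{i+1} + U_{i+3}$.
\item[(ii)]
$U_{i} = - \sigma_{i} - \tau_{i} - \tau_{i+1}$.
\item[(iii)]
If $f \rho = 0$ and $\rho \neq 0$, then $l(\rho) = |U| + 2 |V|$.
Moreover, either $|U| \geq 2$ and $|V| \geq 2$, or else $|U| \geq 4$ and $A = B = V = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
No letter of $\rho$ is $-x$, so none of $f \rho$ is.
We compute
\begin{align*}
 g(a_{i}, a_{i+2}, x) & = (a_{i+2}, x) - (a_{i}, x) + (a_{i+3}, a_{i+1}), \\
 g(x, a_{i}, a_{i+2}) & = (a_{i}, a_{i+2}) - (a_{i+1}, a_{i+2}) + (a_{i+3}, a_{i}), \\
 g(a_{i}, a_{i+1}, a_{i+2}) & = (a_{i+1}, a_{i+2}) - (x, a_{i+2}) + (a_{i}, x), \\
 g(a_{i}, x, a_{i+1}) & = (x, a_{i+1}) - (a_{i+3}, a_{i+1}) + (x, a_{i+2}).
\end{align*}
So $-x$ does not occur in $g \rho$, and $\sigma_{i} = U_{i+1} - A_{i+1}$.
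The coefficients of $(a_{i}, a_{i+1})$, $(a_{i+1}, x)$ and $(x, a_{i})$ in $f \rho$ give
\[
 \tau_{i} = V_{i} - U_{i} - U_{i-1} = A_{i+1} - V_{i+1} = - B_{i} - V_{i-1}.
\]
Since $A_{i+3} = - A_{i+1}$, we obtain (i).
Adding $\sigma_{i} + \tau_{i} = U_{i+1} - V_{i+1}$ to $\tau_{i+1} = V_{i+1} - U_{i+1} - U_{i}$, we obtain (ii).

If $\tau = 0$, then $A_{i} = V_{i} = U_{i} + U_{i-1}$ and $B_{i} = - V_{i-1}$.
Hence $l(\rho) = |U| + 2 |V|$, and $U \neq 0$ unless $\rho = 0$.
Also $V_{i+2} = - V_{i}$, so $|V|$ is even and $2 \sum U_{i} = \sum V_{i} = 0$.
Thus $|U| \geq 2$.
If $V = 0$, then $A = B = 0$ and the $U_{i}$ alternate in sign, so $|U| \geq 4$.
\end{proof}

\begin{proposition}
\label{prop:O_BC}
Shapes {\upshape (B)} and {\upshape (C)} do not occur for $O_{6}$.
\end{proposition}

\begin{proof}
In (B) we have $c = b \times a$.
Take $x = b$ and $a_{0} = a \times b$, so that $a_{1} = a$, $a_{2} = c$ and $T(a, b) = T_{0}$.
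Both terms of $\gamma_{s^{a}}$ have product $(b + c) / \sqrt{2}$, and hence the same target $t$.
Since $q_{a} (b + c) / \sqrt{2} = b = q_{b} q_{b}$, the part $\rho$ of $\gamma_{s^{b}}$ with target $t$ is an $x$-chain.
Direct computation gives
\begin{align*}
 g \bigl( (s^{a}; b, a, c) + (s^{a}; b, c, b) \bigr) & = (s^{ab}; T_{1}), \\
 g \bigl( (s^{a}; b, a, c) + (s^{a}; c, b, c) \bigr) & = (s^{ac}; T_{2}).
\end{align*}
So $g \rho = - T_{j}$ with $j = 1$ or $2$, and the three terms of $g \rho$ have the same source.
A term of $\rho$ has three distinct letters, so it contributes at most one of them.
Therefore $l(\rho) = 3$ and $\rho = \gamma_{s^{b}}$, which gives $f \rho = T_{0}$.
Now Lemma \ref{lem:xchain} (ii) yields $U_{0} = U_{3} = -1$ and $U_{j} = 1$, while (i) yields $V \neq 0$.
Thus $l(\rho) \geq 4$, a contradiction.

In (C), the bigon $\gamma_{s^{c}}$ has the same target as its partner, namely the target of $\beta$.
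So all terms of $\rho = \gamma_{s^{a}} - (g \beta)_{s^{a}}$ have this target.
If $\beta = (s; c, a, b, a)$, then $c = b \times a$, and $\rho$ contains the word $(c^{a}, b, a) = (-b, b, a)$.
If $\beta = (s; a, b, a, c)$, then $c = a \times b$, and $\rho$ contains the word $(a, b^{a}, c) = (a, -c, c)$.
In both cases $\rho$ is an $a$-chain with $A \neq 0$ or $B \neq 0$.
As $f \rho = 0$, Lemma \ref{lem:xchain} (iii) gives $l(\rho) \geq 6$, whereas $l(\rho) = 4$.
\end{proof}

\begin{proposition}
\label{prop:O_A}
Shape {\upshape (A)} does not occur for $O_{6}$.
\end{proposition}

\begin{proof}
Since $q_{a} q_{b} q_{a} = q_{b} q_{a} q_{b}$, each of the words $(c, a, b)$, $(c, b, a)$, $(a, b, c)$ and $(b, a, c)$ has the same product as $(a, b, a)$ only if $c = a$ or $c = b$.
By Lemma \ref{lem:three}, no source carries exactly three terms, and by reversing, no target does.
At most one source and one target carry four or more.
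So we can choose $s$ and $t$ such that every other source of $\gamma$ carries a lens, and every other target carries a colens.
No term lies in both a lens and a colens.
Hence
\[
 \gamma = \lambda + \mu + \rho, \qquad l(\gamma) = 2k + 2m + l(\rho),
\]
where $\lambda$ is a sum of $k$ lenses with target $t$, $\mu$ is a sum of $m$ colenses with source $s$, and $\rho$ has source $s$ and target $t$.
We have $f \rho = - f \mu$ and $g \rho = - g \lambda$.

Up to sign, the lenses with target $t$ correspond to the edges of the octahedron, and so do the colenses with source $s$.
By \eqref{eq:lens} and \eqref{eq:cobigon}, $g$ maps such a lens, and $f$ maps such a colens, to $\pm (T_{F} - T_{F'})$, where $F$ and $F'$ are the faces along the edge.
The adjacency graph of the faces is the graph of a cube, which has no circuit of length less than four.
Since $k, m \leq 3$, we conclude that $g \lambda = 0$ implies $\lambda = 0$, and $f \mu = 0$ implies $\mu = 0$.
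In particular, $\rho \neq 0$.

Suppose that the terms of $\rho$ have product $(a + c) / \sqrt{2}$.
Let $y$ and $z$ be the sums of the coefficients in $\rho$ of the two bigons and of the two cobigons.
By \eqref{eq:swap} and \eqref{eq:cobigon}, $f \rho$ is $(z - y) \langle a, c \rangle$ plus a combination of the $T_{F}$ with coefficient sum $-z$.
On the other hand, $f \rho = - f \mu$ is a combination of the $T_{F}$ with coefficient sum $0$.
No non-zero multiple of $\langle a, c \rangle$ is a combination of the $T_{F}$, so $y = z = 0$.
Thus $\rho$ is a sum of lenses and colenses.
Moving these into $\lambda$ and $\mu$, we get a decomposition with $\rho = 0$, which we have just excluded.

So $\rho$ is an $x$-chain for some $x$.
Since $-x$ occurs neither in $f \rho$ nor in $g \rho$, we have $f \rho = \sum \tau_{i} T_{i}$ and $g \rho = \sum \sigma_{i} T_{i}$.
After reversing, we may assume that $m \leq k$, and then $m \leq 1$.

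If $m = 1$, then $f \rho = \pm (T_{j} - T_{j+1})$ for some $j$, so $|V| \geq 2$ by Lemma \ref{lem:xchain} (i).
This forces $k = 1$, and in the same way $|U| \geq 2$.
Hence $l(\gamma) \geq 8$.

If $m = 0$, then $f \rho = 0$.
Lemma \ref{lem:xchain} (ii) gives $|U| = \sum |\sigma_{i}| \leq 2k$.
By (iii),
\[
 l(\gamma) = 2k + |U| + 2 |V| \geq 2 (|U| + |V|) \geq 8.
\]
Both cases contradict $l(\gamma) \leq 7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Propositions \ref{prop:R_BC}, \ref{prop:R_A}, \ref{prop:O_BC} and \ref{prop:O_A} exclude every shape in Proposition \ref{prop:list}.
\end{proof}

\section{Upper bounds and proofs of the main theorems}
\label{sec:upper}

We now return to the complexes $C^{Q}_{\ast}(X)_{S}$, and use the labels $0, \dots, 5$ for $O_{6}$.
The cycles below are those of \cite{Ino2025}.
We check that they are cycles for an arbitrary $X$-set, so that no knot diagram is needed for the upper bounds.

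\begin{lemma}
\label{lem:eight}
Let $(X, \theta)$ be $(R_{7}, \zeta)$ or $(O_{6}, \eta)$, and let $S$ be any non-empty $X$-set.
Then there is a cycle $\gamma \in C^{Q}_{3}(X)_{S}$ with $l(\gamma) \leq 8$ and $\theta(\pi(\gamma)) \neq 0$.
\end{lemma}

\begin{proof}
Fix $s \in S$.
For $R_{7}$, let $\gamma = \delta + \delta'$, where
\begin{align*}
 \delta & = (s; 0, 6, 1) + (s; 0, 1, 6) - (s; 1, 6, 0) - (s; 6, 1, 0), \\
 \delta' & = (s^{1}; 6, 3, 0) - (s^{1}; 2, 6, 3) + (s^{6}; 1, 4, 0) - (s^{6}; 5, 1, 4).
\end{align*}
Then $f \delta = 0$, and
\begin{align*}
 g \delta = - f \delta' = {} & (s^{1}; 2, 3) - (s^{1}; 2, 6) - (s^{1}; 6, 0) + (s^{1}; 3, 0) \\
 & + (s^{6}; 5, 4) - (s^{6}; 5, 1) - (s^{6}; 1, 0) + (s^{6}; 4, 0), \\
 g \delta' = {} & (s^{1 \cdot 6}; 3, 0) - (s^{6 \cdot 4}; 3, 0) + (s^{6 \cdot 1}; 4, 0) - (s^{1 \cdot 3}; 4, 0) \\
 & + (s^{1 \cdot 0}; 1, 4) - (s^{6 \cdot 5}; 1, 4) + (s^{6 \cdot 0}; 6, 3) - (s^{1 \cdot 2}; 6, 3).
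\end{align*}
In $G(R_{7})$ we have $1 \cdot 6 = 6 \cdot 4$, \ $6 \cdot 1 = 1 \cdot 3$, \ $1 \cdot 0 = 0 \cdot 6 = 6 \cdot 5$ and $6 \cdot 0 = 0 \cdot 1 = 1 \cdot 2$.
So $g \delta' = 0$, and $\gamma$ is a cycle.
Since $\zeta(a, b, 0) = 0$, $\zeta(0, 6, 1) = \zeta(0, 1, 6) = 4$ and $\zeta(2, 6, 3) = \zeta(5, 1, 4) = 1$, we get $\zeta(\pi(\gamma)) = 6 \neq 0$.

For $O_{6}$, let
\[
 \gamma = \sum_{h \in H} \bigl( (s; 5^{h}, 4^{h}, 0) - (s; 0, 1^{h}, 5^{h}) \bigr).
\]
The map $g$ sends both $(s; 5, 4, 0)$ and $(s; 0, 1, 5)$ to $(s^{0}; 1, 5) + (s^{5}; 4, 0)$, and similarly for every $h$.
The map $f$ sends both $\sum_{h} (s; 5^{h}, 4^{h}, 0)$ and $\sum_{h} (s; 0, 1^{h}, 5^{h})$ to $- \sum_{h} (s; 1^{h}, 5^{h})$.
So $\gamma$ is a cycle, and $\eta(\pi(\gamma)) = 4 (0 - 2) = 1$ in $\Z / 3 \Z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:R7} and \ref{thm:O6}]
Let $(X, \theta)$ be $(R_{7}, \zeta)$ or $(O_{6}, \eta)$.
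By Lemma \ref{lem:eight}, $l(\theta, S) \leq 8$ for every $X$-set $S$.

Now take $S = \Z \times \Gamma$.
We claim that $\theta \circ \pi$ vanishes on $K_{3}$.
For $R_{7}$ we have $K_{3} = 0$.
For $O_{6}$, the only words with two adjacent antipodal letters on which $\eta$ is non-zero form the $H$-orbits of $(0, 3, 1)$, $(3, 0, 1)$, $(1, 4, 2)$ and $(1, 4, 5)$.
The last orbit contains $(4, 1, 2)$, and
\[
 \eta(0, 3, 1) + \eta(3, 0, 1) = \eta(1, 4, 2) + \eta(4, 1, 2) = 1 + 2 = 0.
\]
This proves the claim.

Let $\gamma \in C^{Q}_{3}(X)_{S}$ be a cycle with $l(\gamma) \leq 7$.
Its image in $\Cb_{3}$ is a cycle of length at most seven.
By Theorem \ref{thm:key}, $\gamma$ is the sum of a boundary and an element of $K_{3}$, so $\theta(\pi(\gamma)) = 0$.
Together with Lemma \ref{lem:eight}, this gives $l(\theta, S) = 8$.
Hence $l(\theta) = 8$.
\end{proof}

The corollary follows as in \cite{Ino2025}.
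It needs two known topological facts, which we quote and which were not used above.

\begin{proof}[Proof of Corollary \ref{cor:knots}]
By Theorem 2.2 of \cite{Sat2016}, if a diagram of an oriented surface knot has a coloring whose weight with respect to a 3-cocycle $\theta$ is non-zero, then the triple point number of the knot is at least $l(\theta)$.
The 2-twist-spun $5_{2}$-knot and the 4-twist-spun trefoil have diagrams with eight triple points, due to \cite{Yas2005} and \cite{SS2004} respectively.
Section 12 of \cite{Ino2025} exhibits colorings of these diagrams by $R_{7}$ and $O_{6}$, whose weights are the non-zero values $\zeta(\pi(\gamma))$ and $\eta(\pi(\gamma))$ computed in Lemma \ref{lem:eight}.
Theorems \ref{thm:R7} and \ref{thm:O6} therefore show that both diagrams are minimal.
\end{proof}

\end{document}
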